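\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Grothendieck inequality in Banach algebras,\\ and the Sidon constants of square-free integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\F}{{\bf F}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\begin{document}
\maketitle

\section{Introduction}

This paper proves a sharp Grothendieck inequality for the Hermitian elements of an arbitrary Banach algebra, and applies it to bounded Dirichlet series. We begin with the notation and the facts which lead to it.

For a Dirichlet polynomial $f(s)=\sum a_nn^{-s}$, put
$$\|f\|_\infty=\sup_{t\in\R}|f(it)|,\qquad \|f\|_2=\Big(\sum|a_n|^2\Big)^{1/2}.$$
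The {\it Sidon constant} $S(\Lambda)$ of a finite set $\Lambda$ of positive integers is the best constant in $\sum|a_n|\le S(\Lambda)\|f\|_\infty$, for $f$ supported by $\Lambda$.

Suppose that $f$ involves the primes $p_1,\dots,p_r$. Replacing $p_j^{-s}$ by $z_j$ gives its {\it Bohr lift} $F$, a polynomial whose maximum modulus on the torus $\T^r$ is $\|f\|_\infty$. We call $f$ {\it square-free} if its support consists of square-free integers. The lifts of such $f$ form the space $E_r$ of polynomials of degree at most one in each variable, which we equip with the sup-norm.

All Banach algebras are complex and unital. An element $h$ is {\it Hermitian} if $\|e^{ith}\|=1$ for all real $t$, and it is a {\it contraction} if $\|h\|\le1$. On a Hilbert space, the Hermitian operators are the self-adjoint ones. On $E_r$, the operator
$$D_j=z_j\,\partial/\partial z_j$$
is a Hermitian projection. It generates the rotations of $z_j$, and it keeps those terms of $f$ for which $p_j$ divides $n$.

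For a real $r\times r$ matrix $A$, we use three norms. The operator norm on $\ell_2$ is $\|A\|$, and
$$\|A\|_\infty=\sup\Big|\sum A_{jl}x_jy_l\Big|,\qquad \|A\|_H=\sup\Big|\sum A_{jl}\langle u_j,v_l\rangle\Big|.$$
Here $x_j,y_l\in[-1,1]$, while $u_j,v_l$ run over the unit ball of a real Hilbert space. The trace norm of a matrix is written $\|\cdot\|_{S_1}$. The letters $c,C$ denote positive absolute constants, and $c_k,C_k$ may depend on $k$.

If $h_j,h'_l$ are contractions on a Hilbert space, Grothendieck's theorem gives
\begin{equation}\label{hilb}
\Big\|\sum A_{jl}h_jh'_l\Big\|\le\|A\|_H\le K_G\|A\|_\infty .
\end{equation}
For contractions in a general Banach algebra, the left side can equal $\sum|A_{jl}|$, as the coordinate functions of the Wiener algebra show. The constant $K_G$ is then replaced by a Sidon constant of order $\sqrt r$. For $k$-linear forms the order is $r^{(k-1)/2}$, and this is the exponent behind the solution of Bohr's absolute convergence problem by Bohnenblust and Hille \cite{BH}.

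Maurizi and Queff\'elec \cite[Lemma 3.1]{MQ} joined the construction of \cite{BH} to that of Rudin and Shapiro. Take $d$ blocks of $q$ primes, so that $r=qd$, and form the $q^d$ products of one prime from each block. On this set they obtain a polynomial with unimodular coefficients such that
\begin{equation}\label{device}
\|f\|_\infty\le\sqrt{r/d}\;\|f\|_2 .
\end{equation}
The Kahane--Salem--Zygmund estimate for random signs has $\sqrt{r\log 2d}$ in place of $\sqrt{r/d}$. These facts suggest three questions.

\smallskip
\noindent{\bf Question 1:} How much of (\ref{hilb}) survives for {\it Hermitian} contractions in an arbitrary Banach algebra?

\smallskip
\noindent{\bf Question 2:} Bernstein's inequality controls linear expressions in the $D_j$. What is the corresponding inequality for quadratic ones?

\smallskip
\noindent{\bf Question 3:} What must a set of integers contain in order to carry a polynomial as flat as (\ref{device})?

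\smallskip
The answer to Question 1 is that only a logarithm is lost. For Hermitian contractions, commuting or not, in any Banach algebra,
\begin{equation}\label{main}
\Big\|\sum_{j,l=1}^r A_{jl}h_jh'_l\Big\|\le\Big(\frac2\pi\log r+O(\log\log r)\Big)\|A\|_H .
\end{equation}
The constant $2/\pi$ is optimal, and the Rudin--Shapiro polynomials are asymptotically extremal (Theorem 3.1). For $k$-linear forms, the exponent $(k-1)/2$ drops to $(k-2)/2$, which is already forced on Hilbert space (Theorem 3.2).

For Question 2, consider a square-free polynomial of degree $d$ and norm one. The trace norm of its Hessian on the torus is at most $Cd\log 2d$, whatever the number of primes, and this order is sharp (Theorem 3.3). Bernstein's inequality applied twice, followed by Grothendieck's, gives $Cd^2$.

For Question 3, we show that an equidistributed set must contain many equal quotients $n/n'$. If its quotients are all distinct, then $S(\Lambda)$ equals $\sqrt{|\Lambda|/r}$ up to powers of $\log 2d$ (Theorem 3.4). Thus a hypothesis on fourth moments alone makes random signs nearly optimal.

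The closest earlier results known to us are the following. Sinclair \cite{Si} proved that the norm of a Hermitian element equals its spectral radius, which is the abstract form of Bernstein's inequality. Kahan \cite{Ka} proved that an $r\times r$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le(\log_2r+0.038)\|Z+Z^*\|$. Our Lemma 3.1 is a Banach algebra relative of this inequality, and it uses entire functions in the spirit of Matsaev's work on Volterra operators (see \cite{GK}). General bounds for Sidon constants come from the Bohnenblust--Hille inequality \cite{DFOOS,PT}. They apply in particular to the set carrying (\ref{device}), so they cannot give the extra factor of about $\sqrt d$ in Theorem 3.4. We do not determine the exact order of $S(\{1,\dots,N\})$, nor whether the Bohnenblust--Hille constants are bounded.

Section 2 collects known tools, most of them with proofs. Section 3 contains the new results.

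\section{The Grothendieck theorem and some classical tools}

We use three classical inequalities without proof. The first is Grothendieck's \cite{Pi}: $\|A\|_\infty\le\|A\|_H\le K_G\|A\|_\infty$. The second is Littlewood's \cite{Li}: if $T$ is a complex bilinear form and $\|T\|_\infty$ is its supremum on a product of unit polydiscs, then
\begin{equation}\label{litt}
\sum_j\Big(\sum_l|T_{jl}|^2\Big)^{1/2}\le 2\|T\|_\infty .
\end{equation}
The third is the Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Kh}. For any set $\Sigma$ of monomials of degree at most $d$ in $r$ variables, there are signs such that
\begin{equation}\label{ksz}
\Big\|\sum_{\alpha\in\Sigma}\pm z^\alpha\Big\|_\infty\le C\sqrt{r|\Sigma|\log 2d}.
\end{equation}

The next lemma is the usual dual description of $\|A\|_H$; see \cite{Pi}.

\begin{lem}
If $\|A\|_H\le1$, there are $\lambda_j,\mu_l\ge0$ with $\sum\lambda_j+\sum\mu_l=1$ such that
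$$\Big|\sum A_{jl}x_jy_l\Big|\le\sum\lambda_jx_j^2+\sum\mu_ly_l^2\qquad(x,y\in\R^r).$$
\end{lem}
\pf Let $X$ be the Gram matrix of $u_1,\dots,u_r,v_1,\dots,v_r$, and put $b(X)=\sum A_{jl}\langle u_j,v_l\rangle$. By homogeneity, $b(X)\le\max_aX_{aa}$. So the convex cone formed by the vectors $(b(X)-X_{aa})_{a\le2r}$ misses the open positive orthant. Separation gives a probability vector $(\lambda,\mu)$ whose scalar product with each of them is at most $0$. Now take $u_j=\pm x_j$ and $v_l=y_l$. \fin

Real linear combinations of commuting Hermitian elements are clearly Hermitian. Squares are handled by the Gaussian integral.

\begin{lem}
a) If $h_1,\dots,h_m$ are commuting Hermitian elements and $Q$ is a nonnegative real quadratic form, then $\|e^{-Q(h_1,\dots,h_m)}\|\le1$.

b) If $h$ is a Hermitian contraction and $y\in\R$, then $\|e^{iyh^2}\|\le e(1+|y|)^{1/2}$.
\end{lem}
\pf For $h$ Hermitian and $\Re w>0$, integration of the power series of $e^{ith}$ gives
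$$e^{-wh^2}=(4\pi w)^{-1/2}\int_\R e^{-t^2/4w}e^{ith}\,dt,\quad\hbox{so}\quad\|e^{-wh^2}\|\le\Big(\frac{|w|}{\Re w}\Big)^{1/2}.$$
For a), write $Q$ as a sum of squares of real linear forms and take $w=1$. For b), write $e^{iyh^2}=e^{h^2}e^{-(1-iy)h^2}$. \fin

Our last tool is the dual form of a noncommutative Khintchine inequality. The truncation argument is that of Haagerup and Musat \cite{HM}, and the hypothesis on differences is the condition $Z(2)$ used by Harcharras \cite{Ha}.

\begin{lem}
Let $\Sigma\subset\Z^r$ be finite, and suppose that each nonzero vector is a difference of two elements of $\Sigma$ in at most $\nu$ ways. Let $(x_\alpha)_{\alpha\in\Sigma}$ be square matrices with $\sum x_\alpha^*x_\alpha\le I$ and $\sum x_\alpha x_\alpha^*\le I$. Then there is a continuous matrix function $X$ on $\T^r$ such that
$$\widehat X(\alpha)=x_\alpha\quad(\alpha\in\Sigma),\qquad\sup_z\|X(z)\|\le\sqrt{1+\nu}.$$
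\end{lem}
\pf Put $Y=\sum x_\alpha z^\alpha$. The coefficient of $Y^*Y$ at a nonzero frequency is a sum of at most $\nu$ terms $x_\alpha^*x_\beta$. Parseval's formula and the Cauchy--Schwarz inequality give
$$\int(Y^*Y)^2\le\Big(\sum x_\alpha^*x_\alpha\Big)^2+\nu\sum_{\alpha\ne\beta}x_\beta^*x_\alpha x_\alpha^*x_\beta\le(1+\nu)I,$$
and similarly for $YY^*$.

Let $\tau=\frac12\sqrt{1+\nu}$. Define $X_0(z)$ by replacing each singular value $t$ of $Y(z)$ by $\min(t,\tau)$, and put $W=Y-X_0$. Since $(t-\tau)_+\le t^2/4\tau$, we get $\int W^*W\le I/4$ and $\int WW^*\le I/4$. Hence the matrices $2\widehat W(\alpha)$, $\alpha\in\Sigma$, satisfy the hypothesis again. Iteration yields functions $X_0,X_1,\dots$, all bounded by $\tau$, and we take $X=\sum2^{-i}X_i$. \fin

\section{An extension of the Grothendieck and Bernstein inequalities}

Let $Z$ be a quadratic expression in commuting Hermitian elements. Positivity will give a sharp bound for $e^{xZ}$ when $x$ is real. For $e^{iyZ}$ we will have only a crude bound, whose logarithm nevertheless grows more slowly than $|y|$. The following lemma shows that such a bound is enough.

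\begin{lem}
Let $Z$ belong to a Banach algebra and let $R\ge16$. Suppose that
$$\|e^{xZ}\|\le e^{|x|}\quad(x\in\R),\qquad\|e^{iyZ}\|\le e^{R}\quad(-R\le y\le R).$$
Then $\|Z\|\le\frac2\pi\log R+C\log\log R$.
\end{lem}
\pf Let $\varphi$ be a linear functional of norm one and put $\psi(w)=\varphi(e^{wZ})$. We must estimate $\psi'(0)$.

Write $w=x+iy=|w|e^{i\theta}$. On the half-disc $|w|<R$, $y>0$, consider
$$v(w)=x\Big(1-\frac{2\theta}\pi\Big)+\frac{2y}\pi\log\frac{eR}{|w|}+\frac{2R}\pi\arg\frac{R+w}{R-w}.$$
The first two terms add up to $x+\frac2\pi\Im(w\log(eR/w))$, so $v$ is bounded and harmonic. On the diameter, $v=|x|\ge\log|\psi|$.

On the semicircle, the last two terms of $v$ are $2y/\pi$ and $R$. With $\theta'=\min(\theta,\pi-\theta)$, the first term is $|x|(1-2\theta'/\pi)$, and $|x|\theta'\le y$. Thus $v\ge|x|+R\ge\log|\psi|$ there. The maximum principle gives $\log|\psi|\le v$ in the half-disc.

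Now let $|w|\le3$. The last term of $v$ is at most
$$\frac{2R}\pi\Big(\frac y{R+x}+\frac y{R-x}\Big)\le2y,$$
and $y\log(e/|w|)\le y\log(e/y)\le1$. The lower half-disc is treated in the same way, and we obtain
\begin{equation}\label{type}
|\psi(w)|\le e^{1+|x|+\sigma|y|}\quad(|w|\le3),\qquad\sigma=\frac2\pi\log R+2.
\end{equation}

Since $\sigma>\pi$, there is an integer $m$ with $1\le\pi m/\sigma\le2$. On the boundary of the square $|x|,|y|\le\pi m/\sigma$, we have $|\cos\sigma w|\ge e^{\sigma|y|}/3$. By (\ref{type}), the integral of $\psi(w)/(w^2\cos\sigma w)$ over this boundary is bounded by an absolute constant.

The poles inside are $0$, with residue $\psi'(0)$, and the points $x_j=(j+\frac12)\pi/\sigma$ for $-m\le j<m$. At these points $|\psi(x_j)|\le e^{|x_j|}\le1+4|x_j|$. Since $\sum_{j\in\Z}(j+\frac12)^{-2}=\pi^2$, it follows that
$$|\psi'(0)|\le C+\sum_{j=-m}^{m-1}\frac{1+4|x_j|}{\sigma x_j^2}\le\sigma+C\log2m .$$
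As $m\le\sigma$, the lemma follows. \fin

Let $\kappa_r$ be the least constant such that
$$\Big\|\sum_{j,l=1}^rA_{jl}h_jh'_l\Big\|\le\kappa_r\|A\|_H$$
for all real matrices $A$ and all Hermitian contractions $h_j,h'_l$ in all Banach algebras.

\begin{theo}
As $r\to\infty$, we have
$$\kappa_r=\frac2\pi\log r+O(\log\log r).$$
The lower bound is realized by commuting operators on a space of square-free Dirichlet polynomials.
\end{theo}
\pf 1) {\it Upper bound for commuting elements.} Let $r\ge2$, $\|A\|_H=1$ and $Z=\sum A_{jl}h_jh'_l$. With the weights of Lemma 2.1, put
$$L=\sum\lambda_jh_j^2+\sum\mu_l(h'_l)^2,\qquad\hbox{so that }\|L\|\le1.$$
Both $L+Z$ and $L-Z$ are nonnegative quadratic forms in our elements. For $x\ge0$, Lemma 2.2 a) gives
$$\|e^{\pm xZ}\|\le\|e^{xL}\|\,\|e^{-x(L\mp Z)}\|\le e^x .$$

Next, $b_j=\sum_lA_{jl}h'_l$ is a Hermitian contraction, because $\sum_l|A_{jl}|\le\|A\|_H$. We have
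$$Z=\sum_{j=1}^r\Big[\Big(\frac{h_j+b_j}2\Big)^2-\Big(\frac{h_j-b_j}2\Big)^2\Big].$$
Lemma 2.2 b) therefore gives $\|e^{iyZ}\|\le e^{2r}(1+|y|)^r$. So Lemma 3.1 applies with $R=20r\log r$, and yields the required bound.

\smallskip
2) {\it Upper bound in general.} Let the elements belong to a Banach algebra $\cal B$. Let $E$ be the Banach space of smooth maps $G:\R^{2r}\to\cal B$ for which
$$\|G\|_E=\sup_\alpha\sup_t\|\partial^\alpha G(t)\|<\infty,$$
where $\alpha$ runs over all multi-indices. The operators $H_a=-i\,\partial/\partial t_a$ are commuting contractions on $E$. By Taylor's formula, $e^{i\tau H_a}$ is translation by $\tau$ in the variable $t_a$. Hence they are Hermitian.

Consider the ordered product
$$G(t)=e^{it_1h_1}\cdots e^{it_rh_r}\,e^{it_{r+1}h'_1}\cdots e^{it_{2r}h'_r}.$$
Each derivative of $G$ is a product of contractions, so $\|G\|_E\le1$. Moreover $(H_jH_{r+l}G)(0)=h_jh'_l$. Consequently
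$$\Big\|\sum A_{jl}h_jh'_l\Big\|\le\Big\|\sum A_{jl}H_jH_{r+l}\Big\|,$$
and step 1 applies to the right side.

\smallskip
3) {\it Lower bound.} On $E_{2r}$, the operator $\varepsilon_a=I-2D_a$ changes $z_a$ into $-z_a$. It is a Hermitian contraction. Define the Rudin--Shapiro polynomials by
$$P_0=Q_0=1,\qquad P_a=P_{a-1}+z_aQ_{a-1},\qquad Q_a=P_{a-1}-z_aQ_{a-1}.$$
These are the lifts of the Dirichlet polynomials considered in \cite[Section 3]{MQ}. Put
$$U=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\delta_a=\begin{pmatrix}1&0\\0&z_a\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The column $V=2^{-r-1/2}(P_{2r},Q_{2r})^{\rm t}$ equals $U\delta_{2r}U\cdots U\delta_1Ue_1$, a unit vector on the torus. So $F=(V_1-V_2)/\sqrt2$ satisfies $\|F\|_\infty\le1$.

Take $a<b$, set $z_a=z_b=-1$, and set the other variables equal to $1$. Then $V=U^{2r-b+1}JU^{b-a}JU^ae_1$, and $U^2=I$. If $a$ is odd and $b$ is even, then $V=(-1,1)^{\rm t}/\sqrt2$. If $a$ is even and $b$ is odd, then $V=(1,-1)^{\rm t}/\sqrt2$. In other words,
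$$(\varepsilon_{2j-1}\varepsilon_{2l}F)(1,\dots,1)={\rm sign}\,(j-l-\tfrac12).$$

Choose $A_{jl}=(j-l-\frac12)^{-1}$. This is a section of the Toeplitz matrix with symbol $i\pi e^{i\theta/2}$, $0<\theta<2\pi$. Hence $\|A\|\le\pi$ and $\|A\|_H\le\pi r$. On the other hand,
\begin{equation}\label{RS}
\Big\|\sum A_{jl}\varepsilon_{2j-1}\varepsilon_{2l}F\Big\|_\infty\ge\sum|A_{jl}|=2r\log r+O(r).
\end{equation}
Therefore $\kappa_r\ge\frac2\pi\log r-C$. \fin

Here is a first consequence for Dirichlet series.

\begin{cor}
Let $r\ge2$, and let $g(n)=\sum_{p\mid n}\sum_{q\mid n}A_{pq}$ be defined on the divisors of $p_1\cdots p_r$, where $p,q$ denote primes. For every $f=\sum a_nn^{-s}$ supported by these divisors,
$$\Big\|\sum g(n)a_nn^{-s}\Big\|_\infty\le C\log r\;\max|g|\;\|f\|_\infty .$$
\end{cor}
\pf We may assume that $g$ is real and $|g|\le1$. Put $x_j=-1$ if $p_j\mid n$, and $x_j=1$ otherwise. Then
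$$g=b_0+\sum b_jx_j+\sum B_{jl}x_jx_l,$$
with $B$ symmetric and zero on the diagonal. This polynomial is affine in each variable, so it is bounded by $1$ on $[-1,1]^r$. Hence $|b_0|\le1$, $\sum|b_j|\le1$, and the quadratic part is bounded by $2$. Polarization gives $\|B\|_\infty\le4$. Our multiplier is obtained by substituting $\varepsilon_j$ for $x_j$, so its norm is at most $2+4K_G\kappa_r$. \fin

We turn to higher degrees. For a real $k$-linear form $A$ on $\R^r$, let $\|A\|_\infty$ be its maximum modulus on a product of cubes $[-1,1]^r$. Let $G_k(r)$ be the best constant in
$$\Big\|\sum A_{j_1\dots j_k}h^{(1)}_{j_1}\cdots h^{(k)}_{j_k}\Big\|\le G_k(r)\|A\|_\infty,$$
again for arbitrary Hermitian contractions in arbitrary Banach algebras.

\begin{theo}
For $k,r\ge2$, we have
$$c_k\,r^{(k-2)/2}\le G_k(r)\le C_k\,r^{(k-2)/2}\log r .$$
The lower bound already holds for self-adjoint matrices.
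\end{theo}
\pf By Theorem 3.1, $G_2(r)\le K_G\kappa_r\le C\log r$. For the induction we use a Riesz product of Salem--Zygmund type. Write the expression to be estimated as $\sum_jh_jZ_j$, with $h_j=h_j^{(1)}$. Let $\epsilon_j$ be independent random signs, and form the ordered product
$$\Phi=\prod_{j=1}^r(1+i\epsilon_jh_j/\sqrt r).$$
Taylor's formula for $e^{ith_j}$ gives $\|1+ith_j\|\le1+t^2/2$, so $\|\Phi\|\le\sqrt e$. Also
$$\sum h_jZ_j=-i\sqrt r\;{\bf E}\Big(\Phi\sum\epsilon_jZ_j\Big),\qquad\Big\|\sum\epsilon_jZ_j\Big\|\le G_{k-1}(r)\|A\|_\infty .$$
Thus $G_k(r)\le\sqrt{er}\,G_{k-1}(r)$.

For the lower bound we use random signed shifts, in the spirit of Varopoulos \cite{Va}. On $\ell_2(\Z/r\Z)$, define $X_je_b=\epsilon_{j,b}e_{b+j}$. Fix $x\in\{\pm1\}^r$ and real unit vectors $u,v$. Then $\langle\sum x_jX_ju,v\rangle$ is a Rademacher sum of variance $1$, so its modulus exceeds $4\sqrt r$ with probability at most $2e^{-8r}$. Let $u,v$ run through a $\frac14$-net of the sphere with at most $9^r$ points. A union bound gives signs for which $\|\sum x_jX_j\|\le8\sqrt r$ for all $x\in[-1,1]^r$.

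Put $A_{j_1\dots j_k}=\langle X_{j_1}\cdots X_{j_k}e_0,e_0\rangle$. Then $\|A\|_\infty\le(8\sqrt r)^k$, and exactly $r^{k-1}$ entries of $A$ are nonzero, each being $\pm1$. With the matrix units $e_{ab}$, $0\le a,b\le k$, define the self-adjoint contractions
$$h^{(a)}_j=X_j\otimes e_{a-1,a}+X_j^*\otimes e_{a,a-1}.$$
The $(0,k)$ block of $h^{(1)}_{j_1}\cdots h^{(k)}_{j_k}$ is $X_{j_1}\cdots X_{j_k}$. Our sum therefore has an entry equal to $\sum A_{j_1\dots j_k}^2=r^{k-1}$, and $G_k(r)\ge8^{-k}r^{(k-2)/2}$. \fin

In the next theorem the number of primes plays no role. For $F\in E_r$, put
$$M_F(z)=\big(D_jD_lF(z)\big)_{j,l\le r}.$$
Up to sign, this is the Hessian of $F$ in the angular variables.

\begin{theo}
Let $f=\sum a_nn^{-s}$ be a square-free Dirichlet polynomial, each integer in its support having at most $d$ prime factors. For every complex matrix $A$ indexed by the primes involved,
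\begin{equation}\label{bern}
\Big\|\sum_n\Big(\sum_{p\mid n}\sum_{q\mid n}A_{pq}\Big)a_nn^{-s}\Big\|_\infty\le Cd\log 2d\;\|A\|\,\|f\|_\infty .
\end{equation}
Equivalently, the Bohr lift $F$ satisfies
\begin{equation}\label{trace}
\|M_F(z)\|_{S_1}\le Cd\log 2d\;\|f\|_\infty\qquad(z\in\T^r).
\end{equation}
The order $d\log 2d$ is optimal.
\end{theo}
\pf The two statements are equivalent by trace duality. To prove the first, we may take $A$ real and symmetric with $\|A\|\le1$. We work on the subspace of $E_r$ formed by the polynomials of degree at most $d$, and put
$$Z=\sum A_{jl}D_jD_l,\qquad L=\sum D_j^2=\sum D_j .$$
For $x\ge0$ we have $e^{xL}F(z)=F(e^xz)$, so $\|e^{xL}\|\le e^{xd}$ by the maximum principle. Both $L\pm Z$ are nonnegative quadratic forms in the $D_j$. Lemma 2.2 a) gives
\begin{equation}\label{real}
\|e^{xZ}\|\le e^{d|x|}\qquad(x\in\R).
\end{equation}

We now need a bound for $e^{iyZ}$ which does not depend on $r$. Let $F_k$ be the homogeneous part of degree $k$ of $F$, and let $T$ be the associated symmetric $k$-linear form. The Cauchy and polarization formulas give $\|T\|_\infty\le e^k\|F\|_\infty$, the supremum being taken over polydiscs. The polynomial $e^{iyZ}F_k$ is the restriction to the diagonal of the form with coefficients
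$$T_{j_1\dots j_k}\prod_{a,b=1}^k\exp(iyA_{j_aj_b}).$$

Insert these factors one at a time. A factor with $a=b$ does not change the norm of a form. For $a\ne b$, write $\exp(iyA_{jl})=1+B_{jl}$. Each row of $B$ has Euclidean norm at most $|y|$. Freeze all the variables except the $a$-th and the $b$-th, and apply the Cauchy--Schwarz inequality and (\ref{litt}). We find that this factor multiplies the norm by at most $1+2|y|$. Summing over $k$ gives
\begin{equation}\label{imag}
\|e^{iyZ}\|\le(d+1)e^d(1+2|y|)^{d^2}.
\end{equation}
By (\ref{real}) and (\ref{imag}), Lemma 3.1 applies to $Z/d$ with $R=64d^4$. This proves (\ref{bern}).

For optimality, take $r=[d/2]$ and the pair $F,A$ of (\ref{RS}). The operator $\sum A_{jl}\varepsilon_{2j-1}\varepsilon_{2l}$ differs from $4\sum A_{jl}D_{2j-1}D_{2l}$ by an affine expression in the $D_a$, of norm at most $5\|A\|_\infty\le5\pi r$. Hence $\|\sum A_{jl}D_{2j-1}D_{2l}F\|_\infty\ge\frac12r\log r-O(r)$, while $\|A\|\le\pi$. \fin

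\noindent{\bf Remark:} Flatness forces the Hessian to be close to a matrix of low rank. Suppose that $F$ is $d$-homogeneous and that $\|f\|_\infty\le K\|f\|_2$. The Hilbert--Schmidt norm of $M_F$ has quadratic mean $d\|f\|_2$. By (\ref{trace}), keeping the $\rho$ largest singular values of $M_F(z)$ leaves a Hilbert--Schmidt error of at most
$$\frac{\|M_F(z)\|_{S_1}}{\sqrt\rho}\le\frac{CK\log 2d}{\sqrt\rho}\;d\|f\|_2$$
at every point of the torus.

\medskip
We can now treat Question 3. Let $\Lambda$ be a nonempty set of square-free integers, each a product of exactly $d$ of the primes $p_1,\dots,p_r$. Let $v_n\in\{0,1\}^r$ be the column of exponents of $n$. Its mean and covariance over $\Lambda$ are
$$\bar v=\frac1{|\Lambda|}\sum_{n\in\Lambda}v_n,\qquad\Gamma=\frac1{|\Lambda|}\sum_{n\in\Lambda}(v_n-\bar v)(v_n-\bar v)^{\rm t}.$$
Call $\Lambda$ {\it $K$-equidistributed} if no prime divides more than half of its elements and $\|\Gamma\|\le Kd/r$. Under the first condition the trace of $\Gamma$ lies between $d/2$ and $d$, so $d/r$ is the smallest possible order for $\|\Gamma\|$.

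\begin{theo}
Let $\Lambda$ be $K$-equidistributed. Suppose that each rational number other than $1$ has at most $\nu$ representations $n/n'$ with $n,n'\in\Lambda$, where $\nu\ge1$. Then
$$\frac c{\sqrt{\log 2d}}\sqrt{\frac{|\Lambda|}r}\le S(\Lambda)\le C\sqrt{K\nu}\,\log 2d\,\sqrt{\frac{|\Lambda|}r}.$$
\end{theo}
\pf The lower bound follows from (\ref{ksz}). For the upper bound, let $f=\sum_{n\in\Lambda}a_nn^{-s}$, and write $a_n=\theta_n|a_n|$ with $|\theta_n|=1$. Put $u_n=v_n-\bar v$. Since $0\le\bar v_j\le\frac12$ and $\sum\bar v_j=d$, we have
$$\langle u_n,v_n\rangle\ge d/2,\qquad|u_n|^2\le2d .$$
Set $\beta=(2d|\Lambda|\,\|\Gamma\|)^{1/2}$ and $x_n=\theta_nu_nu_n^{\rm t}/\beta$. Then
$$\sum x_n^*x_n=\sum x_nx_n^*=\beta^{-2}\sum|u_n|^2u_nu_n^{\rm t}\le I .$$
Lemma 2.3 provides a matrix function $X$, bounded by $\sqrt{1+\nu}$, with $\widehat X(v_n)=x_n$. As $M_F(z)=\sum a_nz^{v_n}v_nv_n^{\rm t}$, we obtain
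$$\int_{\T^r}{\rm tr}\,(M_FX^*)=\frac1\beta\sum|a_n|\langle u_n,v_n\rangle^2\ge\frac{d^2}{4\beta}\sum|a_n| .$$
By (\ref{trace}), the left side is at most $C\sqrt{1+\nu}\;d\log 2d\,\|f\|_\infty$. It remains to use $\beta\le d\sqrt{2K|\Lambda|/r}$. \fin

In particular, suppose that a $K$-equidistributed set carries a polynomial with unimodular coefficients satisfying (\ref{device}). Then $\nu\ge cd/(K\log^22d)$.

\medskip
\noindent{\bf Example:} Let $q$ be a prime power, let $4\le d\le q$, and let $2\le\ell\le d/2$ be an integer. Fix a set $I$ of $d$ elements of the field $\F_q$, and label $r=qd$ primes as $p_{a,b}$, with $a\in I$ and $b\in\F_q$. Let $\Lambda$ consist of the $q^\ell$ integers
$$\prod_{a\in I}p_{a,\phi(a)},\qquad\phi\in\F_q[t],\quad\deg\phi<\ell .$$
Two distinct elements of $\Lambda$ share fewer than $d/2$ primes. If $n/n'=m/m'\ne1$, then $n$ divides $mn'$, so it shares more than $d/2$ primes with $m$. Hence $n=m$, and $\nu=1$.

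The values of a random $\phi$ at two distinct points are independent and uniform. So $\Gamma$ is block diagonal with norm $1/q=d/r$, and $K=1$. By Theorem 3.4, {\it every} polynomial with unimodular coefficients on $\Lambda$ satisfies
$$\|f\|_\infty\ge\frac{c\sqrt{qd}}{\log d}\,\|f\|_2 .$$
Yet $\Lambda$ is contained in the set of all $q^d$ products, on which (\ref{device}) achieves the ratio $\sqrt q$.

\end{document}
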